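\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[top=20mm, bottom=20mm, left=23mm, right=23mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\vspace{-0.7cm}
Finding long induced paths in $K_{s,s}$-free graphs greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A classical theorem of Galvin, Rival and Sands says that, in a $K_{s,s}$-free graph, a long path forces a long induced path. Hunter, Milojevi\'c, Sudakov and Tomon proved that a path on $n$ vertices forces an induced path of length $\Omega(\log\log n/\log\log\log n)$. We give a simpler proof, which consists of one greedy procedure run twice and uses nothing beyond the pigeonhole principle. It also improves the bound to $\Omega(\log\log n)$, which for $s\geq 3$ is within a factor $O(\log\log\log n)$ of the construction of Cou\"etoux, Defrain and Raymond.
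\end{abstract}

\section{Introduction}

Complete bipartite graphs have long paths but no long induced paths. In 1982, Galvin, Rival and Sands \cite{GRS} discovered that large complete bipartite subgraphs are the only obstruction. Call a graph \emph{$K_{s,s}$-free} if none of its subgraphs, induced or not, is isomorphic to $K_{s,s}$. Their argument, based on Ramsey's theorem for quadruples, finds an induced path of length $\Omega\big((\log\log\log n)^{1/3}\big)$ in any $K_{s,s}$-free graph with a path on $n$ vertices. (Logarithms are binary, and asymptotic notation refers to $n\to\infty$ with $s$ fixed.)

Atminas, Lozin and Razgon \cite{ALR} later found an independent proof with a weaker bound. Duron, Esperet and Raymond \cite{DER} replaced quadruples by triples and reached $(\log\log n)^{1/5-o(1)}$. The best bound so far, $\Omega\big(\frac{\log\log n}{\log\log\log n}\big)$, is due to Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}, whose proof is also the simplest one we know of. In this note we obtain a stronger bound by a shorter and more elementary argument.

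\begin{theorem}\label{thm:main}
Let $s\geq 2$ be an integer and let $G$ be a $K_{s,s}$-free graph with a path on $n$ vertices. Then $G$ has an induced path of length at least
\[(1-o(1))\frac{\log\log n}{\log (s+1)}.\]
More precisely, if $k\geq 2$ is an integer and $n\geq m^{sm}$, where $m=(s+1)^{k-1}$, then $G$ has an induced path on $k$ vertices.
\end{theorem}

\noindent
For $s\geq 3$, little room for improvement remains. Refining a construction of Defrain and Raymond \cite{DR}, Cou\"etoux, Defrain and Raymond \cite{CDR} found, for infinitely many $n$, a $2$-degenerate (and hence $K_{3,3}$-free) graph with an $n$-vertex path whose longest induced path has length $O(\log\log n\cdot\log\log\log n)$.

The closest precursor of our argument is the proof by Ne\v{s}et\v{r}il and Ossona de Mendez \cite[Chapter 6]{NOdM} of the lower bound $\log\log n/\log(d+1)$ for $d$-degenerate graphs. They orient the edges with outdegrees at most $d$, and then thin out the path twice, first removing the chords that point forwards and then those that point backwards. The proof in \cite{HMST} splits into two cases. It applies this result when the degeneracy is small, and otherwise analyses a random walk in a subgraph of large minimum degree, using a codegree estimate derived from the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}.

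We borrow from \cite{NOdM} the idea of making two passes in opposite directions, and the case $r=1$ of our lemma is essentially the thinning step used there. The new point is that the first pass needs no orientation, and hence no bound on the degeneracy. It is enough to avoid the vertices that have $s$ neighbours on the part of the path already chosen. There are few such vertices, by the usual count of common neighbours as in \cite{KST}, and at the moment a vertex becomes one of them, it is adjacent to the current end of the path. We can therefore step onto one of these vertices and stay clear of all the others, much as in the path argument of Gy\'arf\'as \cite{Gy}. This makes the case distinction, the random walk and the codegree estimate unnecessary.

The explicit form of Theorem~\ref{thm:main} is also useful when $k$ is fixed and $s$ grows. Consider a graph with clique number $\omega\geq 2$ that has no induced path on $k$ vertices and no induced $K_{t,t}$. Using results on pathwidth, Chudnovsky, Codsi, Krnc and Milani\v{c} \cite{CCKM} recently showed that its paths have at most $2^{\omega^c}$ vertices for some $c=c(k,t)$. As they observe, such a graph is $K_{s,s}$-free for $s=(\omega+1)^t$, by the Erd\H{o}s--Szekeres bound on Ramsey numbers. Since $m^{sm}\leq 2^{(s+1)^{2k}}\leq 2^{\omega^{4kt}}$, Theorem~\ref{thm:main} recovers their result with $c=4kt$.

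\section{Long induced paths}

We deduce Theorem~\ref{thm:main} from two applications of a single lemma. We write $[n]=\{1,\dots,n\}$, and an \emph{interval} is a set of consecutive integers.

\begin{lemma}\label{lemma:greedy}
Let $r,t,\ell$ be positive integers and let $D=t\ell^{r-1}+1$. Let $G$ be a graph on $[n]$ in which $1,2,\dots,n$ is a path, and suppose that any $r$ vertices have at most $t$ common neighbours larger than all of them. If $n\geq D^{\ell-1}$, then $G$ has a path $u_1<\dots<u_\ell$ in which each $u_i$ has at most $r$ neighbours among $u_1,\dots,u_{i-1}$.
\end{lemma}

\begin{proof}
We choose the vertices one at a time. Along with $u_i$, we choose an interval $I_i\subseteq[n]$ with first vertex $u_i$ and size at least $D^{\ell-i}$, such that
\begin{equation}\label{eqn:invariant}
\text{every vertex of $I_i\setminus\{u_i\}$ has fewer than $r$ neighbours among $u_1,\dots,u_{i-1}$.}
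\end{equation}
Start with $u_1=1$ and $I_1=[n]$.

Suppose that $u_1,\dots,u_i$ and $I_i$ have been chosen, where $i<\ell$. Call a vertex of $I_i\setminus\{u_i\}$ \emph{heavy} if it has at least $r$ neighbours among $u_1,\dots,u_i$. By (\ref{eqn:invariant}), a heavy vertex is adjacent to $u_i$ and to exactly $r-1$ of the vertices $u_1,\dots,u_{i-1}$. It is also larger than all of these, so the number of heavy vertices is at most $t\binom{i-1}{r-1}\leq D-1$.

Cut the interval $I_i\setminus\{u_i\}$ just before each heavy vertex. This splits it into at most $D$ intervals. Each of them begins with $u_i+1$ or with a heavy vertex, and in both cases \emph{it begins with a neighbour of $u_i$}. Let $I_{i+1}$ be a longest of these intervals, and let $u_{i+1}$ be its first vertex.

As $D\geq 2$, we have $|I_{i+1}|\geq\lceil (D^{\ell-i}-1)/D\rceil=D^{\ell-i-1}$. No vertex of $I_{i+1}\setminus\{u_{i+1}\}$ is heavy, which is (\ref{eqn:invariant}) for $i+1$. Finally, $u_{i+1}>u_i$ is adjacent to $u_i$, and by (\ref{eqn:invariant}) it has at most $r-1$ further neighbours among $u_1,\dots,u_{i-1}$. Continuing until $i=\ell$ gives the required path.
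\end{proof}

The first application of the lemma leaves at most $s$ edges going back from each vertex. The second, made in the opposite direction, removes all remaining chords.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\geq 2$, $m=(s+1)^{k-1}$ and $n\geq m^{sm}$. Discard the vertices outside the given path, and label the others $1,\dots,n$ along it. Since $G$ is $K_{s,s}$-free, any $s$ vertices have at most $s-1$ common neighbours. Apply Lemma~\ref{lemma:greedy} with $(r,t,\ell)=(s,s-1,m)$, which is allowed because $D=(s-1)m^{s-1}+1\leq m^s$. We get a path $u_1,\dots,u_m$ in which each $u_i$ has at most $s$ neighbours among $u_1,\dots,u_{i-1}$.

Now take the subgraph induced by $u_1,\dots,u_m$ and reverse the order, giving $u_i$ the label $m+1-i$. In this graph every vertex has at most $s$ larger neighbours, and there are $(s+1)^{k-1}$ vertices. So Lemma~\ref{lemma:greedy} applies with $(r,t,\ell)=(1,s,k)$, for which $D=s+1$. It gives a path on $k$ vertices in which each vertex is adjacent to at most one earlier vertex, necessarily its predecessor. This path is induced in $G$.

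For the asymptotic bound, let $n$ be large and take the largest $k$ for which $n\geq m^{sm}$. The condition fails for $k+1$, so $\log n<s(s+1)^k\cdot k\log(s+1)$. Hence $\log\log n<k\log(s+1)+\log k+O(1)$, and the length of our path is $k-1\geq(1-o(1))\frac{\log\log n}{\log(s+1)}$.
\end{proof}

\end{document}
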